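\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\re}{Re}

\title{Prescribing the chromatic roots of 3-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every monic integer polynomial with no real root below $1.8901$ divides the
chromatic polynomial of a 3-connected non-bipartite graph. In particular such graphs have
chromatic roots in $(1,2)$ smaller than Royle's $1.9026\ldots$, which answers a question of his.
Their roots are dense in $[1.8901,2]$, even for graphs of tree-width three that can be made
bipartite by deleting one edge.
\end{abstract}

\section{Introduction}

We write $P(G,x)$ for the {\em chromatic polynomial} of a simple graph $G$, and call its zeros the
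{\em chromatic roots} of $G$. Jackson \cite{J93} proved that there are no chromatic roots in
$(1,32/27]$, and Thomassen \cite{T97} proved that they are dense in $[32/27,\infty)$. Very recently
Qin \& Zhang \cite{QZ} decided exactly which numbers occur.

\begin{theorem}[Qin \& Zhang \cite{QZ}]\label{qz}
A number that is not an integer is a chromatic root if and only if it is an algebraic integer whose
real conjugates are all greater than $32/27$.
\end{theorem}

The constructions behind these results reach the interval $(1,2)$ by using cutsets of size two, and
the picture for 3-connected graphs is very different. Jackson \cite{J93,J03} conjectured that a
3-connected graph has no chromatic root in $(1,2)$ unless it is bipartite and of odd order. This was
disproved by Royle.

\begin{theorem}[Royle \cite{R}]\label{royle}
Infinitely many 3-connected non-bipartite graphs have a chromatic root in $(1,2)$.
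\end{theorem}

The smallest root that Royle found is $1.90263\ldots$, and his computations indicate that the roots
move towards $2$ as his graphs grow. He asked for the largest $\delta$ such that no 3-connected
non-bipartite graph has a chromatic root in $(1,\delta)$, and in particular whether his root can be
beaten. We know of no smaller example in the literature.

In this paper we strengthen Theorem~\ref{royle} by showing that, from $1.8901$ upwards, 3-connected
non-bipartite graphs can have any chromatic roots that algebraic conjugacy allows, with any
multiplicities as lower bounds (Theorem~\ref{main}). Hence $\delta\le1.8901$. On the way we give a
20-vertex graph with a root below Royle's, and prove a density theorem for a very restricted class of
graphs (Theorem~\ref{dense}). We do not determine $\delta$.

Several of the tools are borrowed. Our building blocks, like Royle's, are copies of $K_{3,k}$ attached
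at three vertices. Alternately doubling in series and in parallel is the operation used by Jackson
\cite{J93} and analysed for weighted graphs by Jackson \& Sokal \cite{JS}. The passage from local
information to exact roots in Section~\ref{exact} follows the method of Qin \& Zhang. The new
ingredient is a 3-connected piece that, next to an apex vertex, acts as an edge whose weight lies
outside the range in which doubling is stable.

\section{A smaller chromatic root}

A {\em link} is a graph $H$ with three distinguished vertices, the {\em apex} $z$ and the {\em ends}
$\ell$ and $r$, such that $z\ell$ and $zr$ are edges and
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(L1)] $H-z$ contains a path from $\ell$ to $r$;
\item[(L2)] if $|X|\le2$, then every component of $H-X$ contains $z$, $\ell$ or $r$.
\end{itemize}
The other vertices are {\em inner}, and the triangle $z\ell r$ is the {\em trivial} link. Let
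$\overline H$ be $H$ with the edge $\ell r$ added, if it is absent. If $H$ has an inner vertex, then
$\overline H$ is 3-connected by (L2), and it is not bipartite because it contains a triangle.

Fix colours for $z$, $\ell$ and $r$ from a palette of $x$ colours, with $z$ coloured differently from
both ends. Let $A_H(x)$ be the number of extensions to a proper colouring of $H$ when the ends have
different colours, and $B_H(x)$ the number when they have the same colour. These are integer
polynomials, $A_H$ is monic, and
\begin{equation}\label{close}
P(\overline H,x)=x(x-1)(x-2)A_H(x).
\end{equation}
We call $y_H=B_H/A_H$ the {\em weight} of $H$. The trivial link has $A_H=1$ and $y_H=0$.

\begin{lemma}\label{subst}
Let $R$ be a graph with two distinguished vertices $\ell$ and $r$, such that $R+\ell r$ is
2-connected. Replace every edge of $R$ by a link with the same ends, and identify all the apexes to a
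single vertex $z$, merging parallel edges. The resulting graph $G$ is a link.
\end{lemma}

\begin{proof}
Paths in $R$ give paths in $G-z$, so (L1) holds. Let $|X|\le2$. By (L2) for the individual links,
every vertex of $G-X$ is joined in $G-X$ to $z$ or to a vertex of $R$. If $z\notin X$ we are done,
because $z$ is adjacent to every vertex of $R$. If $z\in X$, then the rest of $X$ affects at most one
vertex of $R$, or the link on at most one edge of $R$. Deleting that vertex or edge leaves $R+\ell r$
connected. So, by (L1) for the remaining links, every remaining vertex of $R$ is joined to $\ell$ or
$r$ in $G-X$.
\end{proof}

Taking $R$ to be a path with two edges gives the {\em series} composition $H_1\circ H_2$. Identifying
the apexes and the corresponding ends of two links gives their {\em parallel} composition
$H_1\parallel H_2$, which is plainly a link too. In parallel, each of $A$, $B$ and $y$ is
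multiplicative. In series, summing over the colour of the middle vertex gives
\begin{equation}\label{series}
A=(x-3)A_1A_2+A_1B_2+B_1A_2,\qquad B=(x-2)A_1A_2+B_1B_2.
\end{equation}
It follows that $B-A$ and $B+(x-2)A$ are both multiplicative in series, and hence so is their
quotient. Writing $s=2-x$, as we shall throughout, this quotient is
\[
\xi_H=\varphi(y_H),\qquad\text{where}\quad
\varphi(u)=\frac{u-s}{u-1}=1+\frac{1-s}{u-1}.
\]
For $s\ne1$ the map $\varphi$ is an involution, so also $y_H=\varphi(\xi_H)$.

We now describe three particular links. For $k=2,3$, let $T_k$ be the graph with vertices
$z,\ell,r,p,t_1,\dots,t_k$ in which $p$ is adjacent to $z$ and each $t_i$ is adjacent to $\ell$, $r$
and $p$. Let $J_k$ be $T_k$ together with the edges $z\ell$ and $zr$. To form $S$, take two copies of
$T_3$ with a common vertex $z$, identify the vertex $r$ of the first with the vertex $\ell$ of the
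second to give a vertex $w$, and join $z$ to the two remaining ends (Figure~\ref{figS}). We do
{\em not} join $z$ to $w$, and this omission improves the final constant.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9,v/.style={circle,draw,inner sep=0.8mm}]
\node[v,label=270:$\ell$] (l) at (0,0) {};
\node[v,label=270:$w$] (w) at (4,0) {};
\node[v,label=270:$r$] (r) at (8,0) {};
\node[v,label=90:$z$] (z) at (4,4) {};
\node[v,label=90:$p$] (p) at (2,2.5) {};
\node[v,label=90:$p'$] (q) at (6,2.5) {};
\foreach \i in {1,2,3}{
  \node[v] (a\i) at (\i,1.3) {};
  \node[v] (b\i) at (4+\i,1.3) {};
  \draw (a\i)--(l) (a\i)--(w) (a\i)--(p) (b\i)--(w) (b\i)--(r) (b\i)--(q);
}
\draw (p)--(z) (q)--(z);
\draw (l) to[out=90,in=180] (z);
\draw (r) to[out=90,in=0] (z);
\end{tikzpicture}
\caption{The link $S$}
\label{figS}
\end{center}
\end{figure}

In each of $J_2$, $J_3$ and $S$, every inner vertex has three paths to $z$, $\ell$ and $r$ that meet
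only at that vertex, so these graphs are links. (In $J_k$ use $pz$, $pt_1\ell$, $pt_2r$ and
$t_ipz$, $t_i\ell$, $t_ir$. In $S$ continue a path that ends at $w$ through the other copy of $T_3$,
and for $w$ itself use $wt_1\ell$, $wt_2pz$, $wt_1'r$.)

Summing over the colour of $p$, we find
\[
A_{J_k}=(x-3)^{k+1}+2(x-2)^k,\qquad B_{J_k}=(x-1)^k+(x-2)^{k+1}.
\]
In particular
\begin{equation}\label{J2}
y_{J_2}=-\,\frac{1-2s+s^2-s^3}{1+3s+s^2+s^3}.
\end{equation}
A colouring of $z,\ell,r$ in $T_3$ has $a$ extensions if the three colours differ, $b$ extensions if
only $\ell$ and $r$ agree, and $d$ extensions if only $z$ and one end agree, where
\begin{align*}
a&=A_{J_3}=1+4s+6s^2+2s^3+s^4,\\
b&=B_{J_3}=1-3s+3s^2-s^3+s^4,\\
d&=(x-2)^3+(x-2)(x-3)^3=s+3s^2+2s^3+s^4.
\end{align*}
Note that $a-b=s(7+3s+3s^2)$. Summing over the colour of $w$, which may now equal that of $z$, gives
\[
A_S=(x-3)a^2+2ab+d^2,\qquad B_S=(x-2)a^2+b^2+d^2.
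\]
Therefore $B_S-A_S=(a-b)^2$ and $B_S+(x-2)A_S=(b-sa)^2+(1-s)d^2$, so that
\begin{equation}\label{xiS}
\xi_S=F(s)^2+(1-s)E(s)^2,
\end{equation}
where
\[
F(s)=\frac{1-4s-s^2-7s^3-s^4-s^5}{7s+3s^2+3s^3},\qquad
E(s)=\frac{1+3s+2s^2+s^3}{7+3s+3s^2}.
\]
The function $F$ is positive and decreasing for $0<s\le0.11$.

These links already give a root below Royle's. Let $H=J_3\circ(S\parallel J_2)$, so that $\overline H$
is a 3-connected non-bipartite graph with 20 vertices. By (\ref{series}),
\[
A_H=A_{J_3}A_SA_{J_2}\,Q,\qquad Q=x-3+y_{J_3}+y_S\,y_{J_2}.
\]
For $1.894\le x\le1.896$ we have $F<0.75$ and $0<E<0.2$, so $\xi_S<1$ and $Q$ is continuous.
Table~\ref{tab} shows that $Q$ changes sign, and so $\overline H$ has a chromatic root in
$(1.894,1.896)$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$x$ & $y_{J_2}$ & $y_{J_3}$ & $y_S$ & $Q$\\
\hline
$1.894$ & $-0.600$ & $0.478$ & $-0.941$ & $-0.063$\\
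$1.896$ & $-0.606$ & $0.485$ & $-1.119$ & $+0.058$\\
\hline
\end{tabular}
\end{center}
\caption{Weights for the 20-vertex example, to 3 decimal places}
\label{tab}
\end{table}

\section{A dense family of counterexamples}

Let $\mathcal S$ be the set of links obtained from $J_2$, $J_3$ and $S$ by series and parallel
composition. By induction, each $H\in\mathcal S$ is bipartite with $\ell$ and $r$ in the same class,
and has a tree decomposition with bags of size at most four, one of which contains $z$, $\ell$ and
$r$. So $\overline H$ has tree-width three and is one edge away from being bipartite. We shall prove
the following.

\begin{theorem}\label{dense}
Every open subinterval of $[1.8901,2]$ contains a chromatic root of a 3-connected non-bipartite graph
that has tree-width three and can be made bipartite by deleting one edge.
\end{theorem}

Both this theorem and our main result depend on finding a weight of modulus greater than one.

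\begin{lemma}\label{escape}
Let $1.8901\le x<2$, and suppose that $A_H(x)\ne0$ for all $H\in\mathcal S$. Then $y_{J_2}(x)<0$, and
$|y_H(x)|>1$ for some $H\in\mathcal S$.
\end{lemma}

\begin{proof}
Here $0<s\le0.1099$. Put $c=(11/16)^2=0.47265625$. We need three estimates.

First, $0.78/1.344<-y_{J_2}<1$ by (\ref{J2}), and so
\begin{equation}\label{e1}
(1+s)/2<-y_{J_2}<1.
\end{equation}
Second,
\begin{equation}\label{e2}
\xi_S>c.
\end{equation}
For $s\le0.108$ this follows from (\ref{xiS}) and $F(0.108)>0.688>11/16$. For $0.108\le s\le0.1099$
we have $F(s)\ge F(0.1099)>0.6656$ and $E(s)>1.3485/7.366>0.183$, and so
$\xi_S>0.6656^2+0.89\times0.183^2>0.4728$. Third,
\begin{equation}\label{e3}
\varphi(u)<0\quad\text{and}\quad\varphi(u)^2>u\qquad\text{for } c<u<1.
\end{equation}
Indeed, if $u=v^2$ with $11/16<v<1$, then
\[
-\varphi(u)-v=\frac{v^3+v^2-v-s}{1-v^2},
\]
and $v^3+v^2-v$ is increasing in this range and equals $451/4096>0.11$ at $v=11/16$.

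Now suppose that $|y_H|\le1$ for all $H\in\mathcal S$. If $y_H\ne1$, then $\xi_H$ is defined and
$\xi_H=1-(1-s)/(1-y_H)<1$. Since $B-A$ is multiplicative in series, the same applies to $H\circ H$,
and gives $\xi_H^2<1$. But $\varphi(u)\le-1$ for $(1+s)/2\le u<1$, so no member of $\mathcal S$ has its
weight in $[(1+s)/2,1)$. Consequently no $H\in\mathcal S$ has weight $-1$, for then
$H\parallel J_2$ would have its weight in that interval by (\ref{e1}).

Let $H_0=S$. For even $k$ put $u_k=\xi_{H_k}$ and $H_{k+1}=H_k\parallel H_k$, and for odd $k$ put
$u_k=y_{H_k}$ and $H_{k+1}=H_k\circ H_k$. Since $a\ne b$ we have $y_S\ne1$, and so $c<u_0<1$ by
(\ref{e2}). Suppose that $c<u_k<1$. Then $u_{k+1}=\varphi(u_k)^2$, and this exceeds $u_k$ by
(\ref{e3}). Also $u_{k+1}<1$, because $\varphi(u_k)$ is a negative weight other than $-1$ when $k$ is
even, and is $\xi_{H_k}$ when $k$ is odd. Thus the sequence $(u_k)$ is increasing, and it is bounded by
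$(1+s)/2$ because $\varphi(u_k)^2<1$. Its limit $u$ satisfies $c<u<1$ and $\varphi(u)^2=u$, contrary
to (\ref{e3}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Choose a transcendental number in the given interval. No $A_H$ vanishes there, so Lemma~\ref{escape}
provides $H\in\mathcal S$ and an open subinterval $I$ on which $A_H\ne0$ and $|y_H|>1$. The functions
\[
g=\log y_H^2,\qquad h_2=-\log y_{J_2}^2,\qquad h_3=-\log y_{J_3}^2
\]
are positive on $I$.

By (\ref{J2}), $y_{J_2}$ has a largest zero $x_1$ in $(1,2)$, and $x_1<1.89$. On the other hand
$0<y_{J_3}<1$ throughout $(1,2)$. So $h_2/h_3$ is analytic on $(x_1,2)$ and unbounded near $x_1$, and
therefore it is not constant on $I$. Hence $g/h_k$ is non-constant on $I$ for some $k\in\{2,3\}$, and
there are positive integers $m$ and $n$ such that $mg-nh_k$ takes both signs on $I$.

Let $D$ be the parallel composition of $2mN$ copies of $H$ and $2nN$ copies of $J_k$, so that
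$y_D=\exp(N(mg-nh_k))$ on $I$. For large $N$ this takes values below $1/2$ and above $1$, and so it
equals $(3-x)/2$ at some point of $I$. By (\ref{series}), $A_{D\circ D}=A_D^2\,(x-3+2y_D)$ vanishes at
that point, which is therefore a chromatic root of $\overline{D\circ D}$.
\end{proof}

\section{Prescribing the roots}\label{exact}

If we allow all links, rather than only those in $\mathcal S$, then we can obtain a given root exactly
instead of approximating it.

\begin{theorem}\label{main}
Let $f$ be a monic integer polynomial with no real root less than $1.8901$. Then there are infinitely
many 3-connected non-bipartite graphs $G$ for which $f(x)$ divides $P(G,x)$.
\end{theorem}

For example, $(13-\sqrt{85})/2=1.8902\ldots$ is a chromatic root of such a graph, and its
multiplicity can be made as large as we please.

The plan of the proof is that of Qin \& Zhang \cite{QZ}: we work at each conjugate separately, and
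then add up weights at a vertex attached to a clique. We give all the details, since the graphs must be
kept 3-connected. Let $C_n$ denote the link obtained by joining every vertex of a clique $K_n$ to $z$,
$\ell$ and $r$, with $\ell$ and $r$ non-adjacent. Then
\begin{equation}\label{Cn}
A_{C_n}=(x-3)(x-4)\cdots(x-n-2),\qquad y_{C_n}=\frac{x-2}{x-n-2}.
\end{equation}

\begin{lemma}\label{local}
Let $\zeta$ be either non-real, or real and at least $1.8901$ but not an integer. Suppose that
$A_H(\zeta)\ne0$ for all links $H$. Then there are links $H$ and $H'$ with $|y_H(\zeta)|>1$ and
$\re y_{H'}(\zeta)<0$.
\end{lemma}

\begin{proof}
For real $\zeta<2$ this is Lemma~\ref{escape}. For real $\zeta>2$ we have $a>0$ and
$a-b=s(7+3s+3s^2)<0$, so we may take $H=J_3$, and $H'=C_n$ with $n>\zeta-2$.

Let $\zeta$ be non-real. Then $y_{C_1}(\zeta)$ is non-real, so one of its powers has negative real
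part, and $H'$ can be a parallel composition of copies of $C_1$. For $H$ we use the join of a
generalised theta graph and a clique, as in \cite{S,QZ}. Let $R$ consist of $m$ internally disjoint
$\ell$--$r$ paths of length $k\ge2$, with all their vertices joined to a clique $K_n$, and apply
Lemma~\ref{subst} with trivial links. Once $z$ and the clique have been coloured, there are $q=x-n-1$
colours left for the paths. The interior of one path can then be coloured in $((q-1)^k-(-1)^k)/q$ ways
if its ends have different colours, and in $(-1)^k$ more ways if they have the same colour. Hence
\[
y_H=y_{C_n}\left(1+\frac{q}{(1-q)^k-1}\right)^m.
\]
Put $x=\zeta$ and choose $n$ so that $|1-q|>1$. Let $\theta\in(0,\pi)$ be the absolute value of the
argument of $1-q$. As $k$ increases, the argument of $q(1-q)^{-k}$ rotates in steps of $\theta$, and
so it lies in $[-\theta/2,\theta/2]$ infinitely often. For a large such $k$, the number
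$q/((1-q)^k-1)$ has positive real part. Since $y_{C_n}(\zeta)\ne0$, we get $|y_H(\zeta)|>1$ for large
$m$.
\end{proof}

The next lemma is a variant of the positive spanning argument of \cite[Sections 4 and 5]{QZ}.

\begin{lemma}\label{group}
Let $K$ be a number field, and let $Y\subseteq K$ be closed under multiplication and span $K$ over
$\mathbb Q$. Suppose that for each embedding $\sigma\colon K\to\mathbb C$ there are $u,v\in Y$ with
$|\sigma(u)|>1$ and $\re\sigma(v)<0$. Then the set $M$ of all finite sums $\sum_i(y_i-1)$, with
$y_i\in Y$, is an additive group.
\end{lemma}

\begin{proof}
Let $V=K\otimes_{\mathbb Q}\mathbb R$. Each linear functional $L\colon V\to\mathbb R$ can be written
uniquely as $\sum_\sigma c_\sigma\sigma$ with $c_\sigma\in\mathbb C$. Its {\em support} is the set of
$\sigma$ with $c_\sigma\ne0$.

We first show that no non-zero $L$ satisfies $L\le0$ on $Y$. Otherwise take such an $L$ with minimal
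support, an embedding $\sigma$ in that support, and $v\in Y$ with $\re\sigma(v)<0$. The numbers
$\beta=-2\re\sigma(v)$ and $\gamma=|\sigma(v)|^2$ are positive, so
\[
L'(y)=L(v^2y)+\beta L(vy)+\gamma L(y)
\]
is a sum of three non-positive terms for $y\in Y$. The support of $L'$ is contained in that of $L$ and
omits $\sigma$, because $\sigma(v)^2+\beta\sigma(v)+\gamma=0$. Therefore $L'=0$. This forces $L$ to
vanish on $Y$, which spans $V$, a contradiction.

Next, no non-zero $L$ is bounded above on $Y$. Otherwise choose $u\in Y$ for which the maximum $\rho$
of $|\sigma(u)|$ over the support of $L$ is greater than $1$. The functionals
$y\mapsto\rho^{-m}L(u^my)$ have bounded coefficients, and those belonging to embeddings with
$|\sigma(u)|=\rho$ have constant modulus. So a subsequence converges to a non-zero functional. This
limit is non-positive on $Y$, which we have just excluded.

Thus the convex cone generated by $\{y-1:y\in Y\}$ lies in no half-space, and so it is all of $V$. Let
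$\mu\in M$. By Carath\'eodory's theorem, $-\mu$ is a non-negative combination of linearly independent
elements $y_i-1$. The coefficients are rational, because all these elements lie in $K$. Hence
$-N\mu\in M$ for some positive integer $N$, and $-\mu=(N-1)\mu+(-N\mu)\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that every root $\alpha$ of $f$ is a root of $A_H$ for some link $H$. This suffices. Indeed,
choose one such link for each irreducible factor of $f$, counted with multiplicity, and compose these
links in parallel with any positive number of copies of $C_1$. Then $f$ divides the resulting $A_H$,
and we may take $G=\overline H$ by (\ref{close}).

If $\alpha$ is an integer greater than $2$, the claim follows from (\ref{Cn}). If $\alpha=2$, take the
series composition of $J_3$ and the trivial link, for which $A=(x-3)a+b$ vanishes at $x=2$. So let
$\alpha$ be irrational, and suppose that the claim is false. Then no $A_H$ vanishes at any conjugate of
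$\alpha$. Put
\[
K=\mathbb Q(\alpha),\qquad Y=\{y_H(\alpha): H\text{ is a link}\}.
\]
Parallel composition shows that $Y$ is closed under multiplication. It spans $K$, because it contains
the positive powers of the non-zero generator $y_{C_1}(\alpha)=1+\eta$, where $\eta=1/(\alpha-3)$. By
Lemmas~\ref{local} and~\ref{group}, the sums $\sum_i(y_i-1)$ form a group $M$.

Since $0\in Y$, this group contains $1$. It therefore contains $Y$, and hence $\mathbb Z[\eta]$. Now
$\alpha-3$ satisfies a monic integer equation, of degree $e$ say, and multiplying that equation by
$\eta^{e-1}$ shows that $\alpha-3\in\mathbb Z[\eta]$. Therefore $1-\alpha\in M$, and there are links
$H_1,\dots,H_n$ with
\begin{equation}\label{sum}
\alpha-1+\sum_{i=1}^n\bigl(y_{H_i}(\alpha)-1\bigr)=0.
\end{equation}
Adding representations of $1$ and $-1$ if necessary, we may assume that $n\ge2$.

Apply Lemma~\ref{subst} to the complete graph on $v_0,v_1,\dots,v_n$, with ends $v_1$ and $v_2$. Use
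$H_i$ on the edge $v_0v_i$ and trivial links on all other edges, and call the resulting link $H$. Then
$\overline H=H$. Colour the clique $\{z,v_1,\dots,v_n\}$ first. The vertex $v_0$ then receives either
one of the $x-1-n$ unused colours or the colour of some $v_i$, and so
\[
P(H,x)=x(x-1)\cdots(x-n)\,\Bigl(x-1-n+\sum_{i=1}^n y_{H_i}(x)\Bigr)\prod_{i=1}^nA_{H_i}(x).
\]
This vanishes at $\alpha$ by (\ref{sum}). So $A_H(\alpha)=0$ by (\ref{close}), a contradiction.
\end{proof}

Combining Theorem~\ref{main} with the necessary condition in Theorem~\ref{qz} shows that any further
restriction imposed by 3-connectivity is confined to a single interval.

\begin{corollary}
A chromatic root that has no conjugate in $(32/27,\,1.8901)$ is a chromatic root of a 3-connected
non-bipartite graph.\qed
\end{corollary}

\section{Questions}

Our results give $\delta\le1.8901$, but we have proved no new lower bound, and we do not claim that
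our constant is best possible. Jackson \cite{J03} conjectured that no 3-connected graph has a chromatic
root between $1$ and the root $1.781\ldots$ of $K_{3,4}$, and this would confine $\delta$ to
$[1.781,\,1.8901]$. For unrestricted graphs, the number $32/27$ marks both the end of the root-free
interval and the start of the range in which roots can be prescribed. One may ask whether the same
happens here.

\begin{question}
Does Theorem~\ref{main} hold for every monic integer polynomial whose real roots all exceed $\delta$?
\end{question}

The links $J_2$, $J_3$ and $S$ depend on vertices of degree three that share the same neighbours, as
do Royle's graphs. We have found no substitute for them when cutsets of size three are forbidden.

\begin{question}
Can a 4-connected non-bipartite graph have a chromatic root in $(1,2)$?
\end{question}

\end{document}
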